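\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\def\T{\mathbb T}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\bW{\mathbf W}\def\EE{\mathbf E}\def\PP{\mathbf P}\def\one{\mathbf 1}
\def\cR{\mathcal R}\def\cU{\mathcal U}\def\cK{\mathcal K}\def\Tr{\mathcal T}
\def\va{\varepsilon}\def\vi{\varphi}\def\Og{\Omega}\def\ga{\gamma}
\newcommand{\be}{\begin{equation}}\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Exact orders of sampling recovery from random points for classes with mixed smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known error bounds for recovery from independent random points exceed the optimal ones by logarithmic factors. We show that for the classes $\bW^r_p$ with bounded mixed derivative in $d\ge2$ variables there is no such loss in $L_p$, $1<p\le2$: uniform random points give the error $m^{-r}(\log m)^{(d-1)r}$, which no $m$ linear measurements can improve. For $p=2$ this order was previously reached by selecting points with the Kadison--Singer theorem. For $p<2$ the result also determines the order of optimal nonlinear sampling recovery. Further, for all $1<p<q<\infty$ we prove that the error of the best recovery in $L_q$ from random points has the order
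$$\big(m^{-1}(\log m)^{\max\{1,(d-1)(p-1)\}}\big)^{r-1/p+1/q}.$$
The main tool is a one-sided discretization theorem for hyperbolic crosses that requires no logarithmic oversampling.
\end{abstract}

{\it MSC classification:} Primary 41A63; Secondary 41A25, 42A05, 65D15.

\section{Introduction}

This paper asks how accurately functions with mixed smoothness can be recovered from their values at random points. Its starting point is the paper \cite{DT} of Dai and Temlyakov, where bounds for such recovery were derived from universal discretization. We begin with notation.

Let $\T^d=\mathbb R^d/\Z^d$, with $d\ge2$ throughout. We write $|E|$ for Lebesgue measure, $\#A$ for cardinality, and $p'$ for the exponent conjugate to $p$. For a vector $s$ with nonnegative integer coordinates put
$$
\rho(s):=\{k\in\Z^d:\lfloor2^{s_i-1}\rfloor\le|k_i|<2^{s_i},\ 1\le i\le d\},\qquad Q_n:=\bigcup_{\|s\|_1\le n}\rho(s).
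$$
The space $\Tr(Q_n)$ of trigonometric polynomials with frequencies in the hyperbolic cross $Q_n$ has dimension of order $2^nn^{d-1}$. Let $E_n(f)_p$ be the $L_p$ distance from $f$ to $\Tr(Q_n)$. For $1<p<\infty$ and $r>1/p$, the class $\bW^r_p\subset C(\T^d)$ is the unit ball of the norm
$$
\|f\|_{r,p}:=\Big\|\sum_k\hat f(k)\prod_{i=1}^d(1+k_i^2)^{r/2}e^{2\pi\mathrm i(k,x)}\Big\|_p .
$$
For points $\xi=\{\xi^j\}_{j=1}^m$ let $\|f\|_{L_p(\xi)}:=(\frac1m\sum_j|f(\xi^j)|^p)^{1/p}$. By {\it random points} we mean independent points distributed uniformly on $\T^d$.

\medskip
{\bf The problem of sampling recovery.} Let $\varrho^o_m(\bW^r_p,L_q)$ be the smallest worst-case $L_q$ error on $\bW^r_p$ of a method, linear or not, that uses function values at $m$ fixed points. The quality of a given set $\xi$ is measured by
$$
R(\xi,\bW^r_p,L_q):=\sup\{\|f\|_q:\ f\in\bW^r_p,\ f(\xi^1)=\dots=f(\xi^m)=0\}.
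$$
Every method based on $\xi$ has error at least $R$. The interpolant of minimal norm $\|\cdot\|_{r,p}$ has error at most $2R$; for $p=2$ it is the linear method of kernel interpolation. The problem is to find the order of $R$ for random points and to compare it with $\varrho^o_m$.

\medskip
{\bf The problem of one-sided discretization.} How many random points ensure that $\|f\|_p\le C\|f\|_{L_p(\xi)}$ for all $f\in\Tr(Q_n)$?

\medskip
For isotropic Sobolev classes the first problem was solved by Krieg and Sonnleitner \cite{KS}: random points are optimal if $q<p$, and they lose a power of $\log m$ if $q\ge p$. The surveys \cite{DKT,KU2,SU} describe the general theory. For mixed smoothness the closest results are the following two.

\medskip
{\bf Theorem A} (\cite{KU,U}; see also \cite{KUV}). {\it If $r>1/2$, then random points satisfy $R(\xi,\bW^r_2,L_2)\le Cm^{-r}(\log m)^{dr}$ with high probability.}

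\medskip
Dolbeault, Krieg and Ullrich \cite{DKU} proved that $\varrho^o_m(\bW^r_2,L_2)\asymp m^{-r}(\log m)^{(d-1)r}$. They removed the factor $(\log m)^r$ by passing to a small subset of a random sample, found with the help of the Kadison--Singer theorem. The order of recovery of $\bW^r_p$ in $L_p$ is listed, for linear methods, among the outstanding open problems in \cite[Chapter 1]{DTU}. For $1<p<2$, sparse grids give the upper bound $m^{-r}(\log m)^{(d-1)(r+1/2)}$; see \cite{BU}.

\medskip
{\bf Theorem B} (\cite[Section 5]{DT}, improving \cite{JUV}). {\it If $1<p<2$, $r>1/p$ and $\alpha=r-1/p+1/2$, then
$$\varrho^o_m(\bW^r_p,L_2)\le Cm^{-\alpha}(\log m)^{(d-1)(r+1-2/p)+3\alpha}.$$}

The term $3\alpha$ is the cost of universal discretization, and better restricted isometry bounds such as \cite{BIK} reduce it. The other term comes from best $m$-term trigonometric approximation.

We turn to our results. The first one solves the discretization problem in a form that also controls the high frequencies.

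\begin{Theorem}\label{T1}
Let $1<p<\infty$ and $\sigma>1/p$. There are $C,c>0$, depending only on $d,p,\sigma$, with the following property. If $n\ge1$ and
$$m\ge C2^nn^{(d-1)\max\{1,p-1\}},$$
then with probability at least $1-\exp(-cm2^{-n})$, $m$ random points satisfy
\be\label{main}
\|f\|_p\le C\|f\|_{L_p(\xi)}+C\sum_{l\ge n}2^{\sigma(l-n)}E_l(f)_p\qquad\text{for all }f\in C(\T^d).
\ee
\end{Theorem}

In particular, for $1<p\le2$ a constant multiple of $\dim\Tr(Q_n)$ random points provides one-sided discretization on $\Tr(Q_n)$. Our main result is the following.

\begin{Theorem}\label{T2}
Let $1<p<\infty$, $r>1/p$ and $\nu:=\max\{1,(d-1)(p-1)\}$. For $m\ge2$ random points, $\EE R(\xi,\bW^r_p,L_q)$ has the order
\begin{itemize}
\item[\rm(i)] $m^{-r}(\log m)^{(d-1)r}$, if $1<q\le\min\{p,2\}$ and $r>1/2$;
\item[\rm(ii)] $\big(m^{-1}(\log m)^{\nu}\big)^{r-1/p+1/q}$, if $p<q<\infty$ or $2\le p=q$;
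\item[\rm(iii)] $m^{-r+1/p}(\log m)^{(d-1)(p-1)r}$, if $q=\infty$ and $(d-1)(p-1)\ge1$.
\end{itemize}
For each $A>0$ the upper bounds hold with probability at least $1-m^{-A}$, with constants depending only on $d,p,q,r,A$.
\end{Theorem}

\begin{Corollary}\label{C1}
In case {\rm(i)}, and also for $p=2$, $r>1/2$ and every $1<q\le\infty$, random points are optimal:
$$\EE R(\xi,\bW^r_p,L_q)\asymp\varrho^o_m(\bW^r_p,L_q).$$
In particular, $\varrho^o_m(\bW^r_p,L_q)\asymp m^{-r}(\log m)^{(d-1)r}$ for $1<q\le p\le2$ and $r>1/p$.
\end{Corollary}

\begin{Remark}
The assumption $d\ge2$ is essential. Random points leave empty boxes of volume about $(\log m)/m$, which spoils the order when $d=1$. For $d\ge2$ and $m=C2^nn^{d-1}$, a box of volume $2^{-n}$ receives at least $Cn$ points on average, so this obstruction disappears. Theorem \ref{T1} shows that there is no other obstruction when $p\le2$. For $p>2$ there is one: by Theorem \ref{T2}, the power of $n$ in Theorem \ref{T1} cannot be lowered. For $2<p<q<\infty$ random points are strictly worse than sparse grids, whose error bound \cite{BU} is (ii) with $\nu$ replaced by $d-1$.
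\end{Remark}

\begin{Remark}
For $q=2$, part (ii) replaces the exponent of the logarithm in Theorem B by $\nu\alpha$, which is smaller for all $d,p,r$. Indeed, $(p-1)\alpha<r+1-2/p$. If $(d-1)(p-1)\ge1$, the new bound is even smaller than the best $m$-term trigonometric approximation of $\bW^r_p$ in $L_2$, whose order is $m^{-\alpha}(\log m)^{(d-1)(r+1-2/p)}$; see \cite[Chapter 7]{DTU}. Hence the method of \cite{DT,JUV} cannot reach it, whatever the number of points in universal discretization.
\end{Remark}

\begin{Remark}
Some questions remain open. We do not determine the order for random points when $2<q<p$, or when $q=\infty$ and $(d-1)(p-1)<1$. For $p<q$ and $p\ne2$ we prove no lower bound for arbitrary points. For $p\neq2$ our method of recovery is nonlinear. Finally, we do not prove the upper discretization inequality. Two-sided discretization of linear size with specially selected points, as in \cite{RR}, is not used here.
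\end{Remark}

The paper is arranged as follows. Section \ref{cond} states two conditional theorems, which bound local quantiles of a function by its values at random points. It also shows that these quantiles control the norm on $\Tr(Q_n)$. Theorem \ref{T1} is derived in Section \ref{pf}. Section \ref{lb} constructs functions that vanish at random points. Theorem \ref{T2} and Corollary \ref{C1} are proved in Section \ref{rec}, and the conditional theorems in Section \ref{last}.

\section{Conditional theorems on one-sided discretization}\label{cond}

From now on functions are real. The complex case follows by taking real and imaginary parts.

A dyadic box is a product of dyadic subintervals of $[0,1)$. Let $M$ be the maximal operator over dyadic boxes. It is bounded on $L_u$ for $u>1$. Let $\cR_N$ be the family of dyadic boxes of volume $2^{-N}$, and note that $\#\cR_N\le2^N(N+1)^{d-1}\le2^{dN}$. Fix $N\in\N$ and $\ga\in(0,1)$. A set $E$ is called {\it $(N,\ga)$-thin} if $|E\cap I|\le\ga|I|$ for all $I\in\cR_N$. The same inequality then holds for all dyadic boxes of larger volume. Define
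\begin{gather*}
t_I(f):=\inf\{t\ge0:\ |\{x\in I:|f(x)|>t\}|\le\ga|I|\},\\
w_f(x):=\max\{t_I(f):\ x\in I\in\cR_N\}.
\end{gather*}
The definition and Chebyshev's inequality show that
\be\label{w}
\{|f|>w_f\}\ \text{is $(N,\ga)$-thin},\qquad w_f\le\ga^{-1}Mf.
\ee
Let $h^*(s):=\sup\{t\ge0:|\{|h|>t\}|\ge s\}$, with $\sup\emptyset=0$. Let $h^*_\xi$ be the same rearrangement with respect to the uniform probability measure on $\xi$. Note that $w_f^*$ is constant on $(0,2^{-N}]$.

In the next two theorems, $\xi$ consists of $m$ random points, and $C,c$ depend only on $d$, $\ga$ and the exponents. Their proofs are postponed to Section \ref{last}.

\begin{Theorem}\label{CA}
Let $2\le p<\infty$, $F\in L_{p'}$ and $m\ge CN2^N$. With probability at least $1-\exp(-cm2^{-N})$, every $f=F*\vi$ with $\vi\in L_p$ satisfies
$$\|w_f\|_p\le C\|f\|_{L_p(\xi)}+Cm^{-1/p}\|F\|_{p'}\|\vi\|_p.$$
\end{Theorem}

\begin{Theorem}\label{CB}
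Let $1<u_0<u_1\le2$, let $F\in L_{u_0'}$ be even, and let $2^{-N}\le s_0\le1$. Suppose that $\Theta_0,\Theta_1>0$ satisfy
\be\label{hyp}
m^{-1/u_i}\|F\|_{u_i'}+m^{-1/2}|\Og|^{-1/u_i'}\|F^2*\one_\Og\|_{u_i'/2}^{1/2}\le\Theta_i,\qquad i=0,1,
\ee
whenever $0<|\Og|\le s_0$. If $m\ge CN2^N$, then with probability at least $1-\exp(-cm2^{-N})$, every $f=F*(\vi_0+\vi_1)$ with $\vi_i\in L_{u_i}$ satisfies
$$w_f^*(s)\le2f^*_\xi(cs)+C\sum_{i=0}^1\Theta_is^{-1/u_i}\|\vi_i\|_{u_i},\qquad0<s\le s_0.$$
\end{Theorem}

We recall some classical estimates; see \cite{DTU,Tbook}. Let $S_n$ be the orthogonal projection onto $\Tr(Q_n)$ and let $D_n$ be its kernel. For $1<u\le q<\infty$, $r>0$ and $n\ge1$,
\begin{gather}
\|S_nf\|_q\le C2^{n(1/u-1/q)}\|f\|_u,\qquad\|D_n\|_{u'}\le C2^{n/u}n^{(d-1)/u'},\label{nik}\\
\|f-S_nf\|_u\le C2^{-nr}\|f\|_{r,u},\qquad\|S_nf\|_{r,u}\le C2^{nr}\|f\|_u.\label{jb}
\end{gather}

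To apply the conditional theorems we need to know that a hyperbolic cross polynomial cannot concentrate on a thin set.

\begin{Theorem}\label{thin}
For $1<u<\infty$ and $\va>0$ there are $\ga>0$ and $b\in\N$, depending only on $d,u,\va$, such that $\|\one_ES_nf\|_u\le\va\|f\|_u$ for all $n$, all $f$ and all $(n+b,\ga)$-thin sets $E$.
\end{Theorem}

\begin{proof}
Put $N=n+b$. By \eqref{nik} and the Riesz--Thorin theorem, it suffices to treat $u=2$.

{\it Step 1.} We show that if $U$ is a union of dyadic boxes of volume at least $2^{-N}$, and $\ga$ is small, then
\be\label{sol}
|E\cap U|\le C\eta|U|,\qquad\eta:=\ga^{1/(d+1)}.
\ee
The argument is a Solyanik-type estimate; cf.\ \cite{HP}. Go through the boxes in any order. Keep a box if at least the fraction $\eta^d$ of it is not covered by the boxes kept earlier. Let $V_0$ be the union of the kept boxes. Their volumes sum to at most $\eta^{-d}|V_0|$, so $|E\cap V_0|\le\eta|U|$.

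For $i=1,\dots,d$ let $V_i\supset V_{i-1}$ be the union of all dyadic segments parallel to the $i$th axis in which $V_{i-1}$ has relative length greater than $1-\eta$. Considering the maximal such segments on each line, we get $|V_i|\le|V_{i-1}|/(1-\eta)$.

Each of our boxes $I=I_1\times\dots\times I_d$ satisfies $|I\setminus V_0|<\eta^d|I|$. By Markov's inequality and induction on $i<d$, the set $I\setminus V_i$ lies in $I_1\times\dots\times I_i\times B_i$, where $B_i$ has relative measure less than $\eta^{d-i}$ in $I_{i+1}\times\dots\times I_d$. The case $i=d-1$ gives $I\subset V_d$. Hence $|U\setminus V_0|\le((1-\eta)^{-d}-1)|U|$, and \eqref{sol} follows.

{\it Step 2.} Normalize the tensor product Haar functions $h$ by $|h|=\one_{I_h}$. Let $H_N$ be the orthogonal projection onto the span of those with $|I_h|\ge2^{-N}$. Let $g=H_Ng=\sum c_hh$ and $G:=(\sum c_h^2\one_{I_h})^{1/2}$. As in the atomic decomposition of \cite{ChF}, for $t>0$ we call $h$ large if $G>t$ on more than half of $I_h$. Let $U_t$ be the union of the supports of the large $h$, and let $g_t$ be the sum of the remaining terms $c_hh$. Then $g=g_t$ outside $U_t$, and the maximal inequality gives $|U_t|\le C|\{G>t\}|$.

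If $h$ is not large and $\phi\ge0$, then $\int_{I_h}\phi\le2\int_{I_h\cap\{G\le t\}}M\phi$. So the square function $G_t$ of $g_t$ satisfies $\int G_t^2\phi\le2\int_{\{G\le t\}}G^2M\phi$. Duality in $L_2$ and the Littlewood--Paley inequality for the Haar system give
$$\|g_t\|_4^4\le C\|G_t\|_4^4\le C\int_{\{G\le t\}}G^4.$$
Taking $t=\delta\lambda$ and using \eqref{sol}, we obtain
$$|\{x\in E:|g(x)|>\lambda\}|\le C\eta|\{G>\delta\lambda\}|+C\lambda^{-4}\int_{\{G\le\delta\lambda\}}G^4.$$
Integration against $2\lambda\,d\lambda$ gives $\int_Eg^2\le C(\eta\delta^{-2}+\delta^2)\|g\|_2^2$. The choice $\delta=\eta^{1/4}$ shows that $\|\one_EH_N\|_{2\to2}\le C\eta^{1/4}$.

{\it Step 3.} In one variable, the squared $L_2$ distance from $f$ to the dyadic step functions of step $2^{-j}$ is at most
$$2^{j}\int_{|t|\le2^{-j}}\|f(\cdot+t)-f\|_2^2\,dt\le C\sum_k\min\{1,k^24^{-j}\}|\hat f(k)|^2.$$
Multiply by $2^j$ and sum over $j$. This gives the one-dimensional case of
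$$\sum_h|I_h|^{-1}\|c_hh\|_2^2\le C\sum_k|\hat f(k)|^2\prod_i(1+|k_i|),\qquad f=\sum_hc_hh.$$
The general case follows by applying it in each variable. On $Q_n$ the product is at most $2^n$, so $\|S_n-H_NS_n\|_{2\to2}\le C2^{-b/2}$. Altogether $\|\one_ES_n\|_{2\to2}\le C(\eta^{1/4}+2^{-b/2})$.
\end{proof}

We use this theorem through the pointwise inequality
\be\label{pt}
|g|\le w_f+|f-g|+\one_E|S_ng|,\qquad g=S_nf,\quad E=\{|f|>w_f\},
\ee
in which $E$ is thin by \eqref{w}.

\section{Proof of Theorem \ref{T1}}\label{pf}

Let $\Delta$ be the sum in \eqref{main}. We may assume that it is finite. Put $L:=n^{d-1}$ and
$$F:=(1-2^{-\sigma})\sum_{l\ge n}2^{-\sigma(l-n)}D_l.$$
Then $\hat F=1$ on $Q_n$, and $\hat F=2^{-\sigma(l-n)}$ on $Q_l\setminus Q_{l-1}$ for $l>n$. By \eqref{nik},
\be\label{F}
\|F\|_{u'}\le C2^{n/u}L^{1/u'},\qquad\max\{1,1/\sigma\}<u<\infty.
\ee
Let $g:=S_nf$ and $\psi:=\sum_{l>n}2^{\sigma(l-n)}(S_l-S_{l-1})f$. Then
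\be\label{rep}
f=F*(g+\psi),\qquad\|\psi\|_p+\|f-g\|_p\le C\Delta.
\ee
The identity holds at every point, since both sides are continuous and have the same Fourier coefficients.

Take $\ga,b$ from Theorem \ref{thin} with $u=p$ and $\va=1/2$, and let $N=n+b$. By \eqref{pt},
\be\label{g}
\|g\|_p\le2\|w_f\|_p+C\Delta.
\ee
Suppose that $m\ge\Lambda2^nL^{\max\{1,p-1\}}$, where $\Lambda$ is large. The constants $C$ below do not depend on $\Lambda$. Since $d\ge2$, the condition $m\ge CN2^N$ holds. We claim that, with the required probability,
\be\label{claim}
\|w_f\|_p\le C\|f\|_{L_p(\xi)}+C\Lambda^{-1/\max\{2,p\}}\|g+\psi\|_p
\ee
for all $f$. For large $\Lambda$, \eqref{rep}--\eqref{claim} imply \eqref{main}.

For $p\ge2$ the claim follows from Theorem \ref{CA} and \eqref{F}.

For $p<2$ we use real interpolation. Given $1<u_0<u_1$, put
$$\cK\vi(s):=\inf_{\vi=\vi_0+\vi_1}\big(s^{-1/u_0}\|\vi_0\|_{u_0}+s^{-1/u_1}\|\vi_1\|_{u_1}\big),\qquad s>0.$$
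Up to a change of variable and a power of $s$, this is the $K$-functional of $(L_{u_0},L_{u_1})$. Hence (see \cite[Chapter 5]{BL}), uniformly for $v$ in compact subsets of $(u_0,u_1)$,
\be\label{K}
\|\cK\vi\|_{L_v(0,\infty)}\le C\|\vi\|_v,\qquad[\vi]_v:=\sup_{s>0}s^{1/v}\cK\vi(s)\asymp\sup_{s>0}s^{1/v}\vi^*(s).
\ee
Take $\max\{1,1/\sigma\}<u_0<p$, $u_1=2$ and $s_0=1$. Young's inequality gives $\|F^2*\one_\Og\|_{u_i'/2}\le\|F\|_2^2|\Og|^{2/u_i'}$. So, by \eqref{F}, condition \eqref{hyp} holds with $\Theta_0=\Theta_1=C\Lambda^{-1/2}$. Theorem \ref{CB} yields
$$w_f^*(s)\le2f_\xi^*(cs)+C\Lambda^{-1/2}\cK(g+\psi)(s),\qquad0<s\le1.$$
Taking $L_p$ norms in $s$ proves \eqref{claim}. \qed

\section{A lower bound for random points}\label{lb}

We start from a bump and cancel its value at each sample point by an average of bumps of many different shapes. This creates new, smaller errors, which are cancelled in the same way. The construction was suggested by the tree-like kernel vectors of sparse random matrices in \cite{GMM}.

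\begin{Theorem}\label{low}
Let $1<p<\infty$, $p\le q\le\infty$ and $r>1/p$. There are $\delta,c>0$ such that for all large $n$ and all $m\le\delta2^nn^{(d-1)(p-1)}$, with probability at least $1/2$,
$$R(\xi,\bW^r_p,L_q)\ge\begin{cases}c\,2^{-n(r-1/p+1/q)},&q<\infty,\\ c\,2^{-n(r-1/p)}n^{(d-1)/p'},&q=\infty.\end{cases}$$
\end{Theorem}

\begin{proof}
{\it Step 1: building blocks.} Let $L=n^{d-1}$ and $\delta\le1$, and identify $\T^d$ with $[-\frac12,\frac12)^d$. Fix a smooth function $\phi$ supported in $(-\frac12,\frac12)$ with $0\le\phi\le\phi(0)=1$. Put
$$\phi_s(x):=\prod_i\phi(2^{s_i}x_i),\qquad I_s:=\{x:|x_i|\le2^{-s_i-1},\ 1\le i\le d\}.$$
The function $\sum_{\|s\|_1=l}\one_{I_s}$ vanishes unless $\prod|x_i|\le2^{-l}$. It is at most $C(1+j)^{d-1}$ where $2^{-l-j-1}<\prod|x_i|\le2^{-l-j}$, and this set has measure at most $C2^{-l-j}(l+j)^{d-1}$. Therefore
\be\label{star}
\Big\|\sum_{\|s\|_1=l}\one_{I_s}\Big\|_p^p\le C2^{-l}l^{d-1}.
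\ee
Let $K:=\lceil4dp\log_2n\rceil$, $a_k:=\frac n2\big(1-\frac1{k+1}\big)$ and $b_k:=\frac12(a_k+a_{k+1})$. For $0\le k\le K$ define
\begin{gather*}
\Sigma_k:=\{s:\|s\|_1=n+k,\ a_k\le s_1\le b_k\},\qquad V_k:=\bigcup_{s\in\Sigma_k}I_s,\\
\Phi_k:=\frac1{\#\Sigma_k}\sum_{s\in\Sigma_k}\phi_s,\qquad\tilde\Phi_k:=\frac1{\#\Sigma_k}\sum_{s\in\Sigma_k}\one_{I_s}.
\end{gather*}
Then $\Phi_k(0)=1$, and $\#\Sigma_k\ge cL(k+1)^{-2}$ for large $n$. From \eqref{star} and the bound on $m$ we get
\be\label{size}
m\|\tilde\Phi_k\|_p^p\le C\delta2^{-k/2},\qquad m\sum_{s\in\Sigma_k}|I_s|\le n^{dp}2^{-k}.
\ee

{\it Step 2: the construction.} If $q<\infty$, fix one $s\in\Sigma_0$ and let $h_0=\phi_s$, $\tilde h_0=\one_{I_s}$. If $q=\infty$, let $h_0=\Phi_0$, $\tilde h_0=\tilde\Phi_0$. Let $Z_0:=\xi\cap V_0$, and for $1\le k\le K$ let
\begin{gather*}
h_k:=-\sum_{z\in Z_{k-1}}h_{k-1}(z)\Phi_k(\cdot-z),\qquad\tilde h_k:=\sum_{z\in Z_{k-1}}|h_{k-1}(z)|\tilde\Phi_k(\cdot-z),\\
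Z_k:=\big(\xi\cap(Z_{k-1}+V_k)\big)\setminus(Z_0\cup\dots\cup Z_{k-1}).
\end{gather*}
Let $\mathcal S$ be the event that $Z_K=\emptyset$ and that, for each $j<K$, the first coordinate of every $z\in Z_j$ is at distance greater than $2^{-a_{j+1}}$ from that of every other point of $\{0\}\cup Z_0\cup\dots\cup Z_j$.

Suppose that $\mathcal S$ occurs. Then the summands of $\tilde h_k$ have disjoint supports. For $z\in Z_j$ we have $h_{j+1}(z)=-h_j(z)$, and $h_k(z)=0$ for $k\ne j,j+1$. At the other sample points all $h_k$ vanish. Hence $f:=\sum_{k\le K}h_k$ vanishes on $\xi$. Also $f(0)=1$.

{\it Step 3: $\PP(\mathcal S)\to1$.} For each $z\in Z_k$, $k\ge1$, choose a parent $z'\in Z_{k-1}$ with $z-z'\in V_k$. Then every point of $Z_k$ ends a chain $z^0,\dots,z^k$ of distinct sample points with $z^0\in V_0$ and $z^i-z^{i-1}\in V_i$. By independence and \eqref{size}, the expected number of such chains with $k=K$ is at most $(n^{dp}2^{-K/2})^{K+1}$, which tends to zero.

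Suppose that the separation condition fails for $z\in Z_j$ and another point $y$. Their chains have a common initial segment, possibly empty, and are otherwise disjoint. (The chain of $y=0$ is empty.) The point $z$ is not on the chain of $y$. There are $O(K^3)$ such patterns. In the expected number of occurrences of a pattern, integrate first over $z$. The restriction on its first coordinate leaves at most the fraction $2^{1+b_j-a_{j+1}}$ of each translated box $I_s$, $s\in\Sigma_j$. Since $a_{j+1}-b_j\ge n/(4(K+2)^2)$, the probability of a failure is at most
$$CK^3n^{2dp(K+1)}2^{-n/(4(K+2)^2)},$$
which also tends to zero.

{\it Step 4: the norms.} On $\mathcal S$ each point has only one possible parent, so
$$|h_k(z^k)|=h_0(z^0)\prod_{i=1}^k\Phi_i(z^i-z^{i-1}),\qquad\|\tilde h_k\|_p^p=\|\tilde\Phi_k\|_p^p\sum_{z\in Z_{k-1}}|h_{k-1}(z)|^p.$$
Bound the last sum by the sum over all chains and take expectations. By \eqref{size},
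$$\EE\,\one_{\mathcal S}\|\tilde h_k\|_p^p\le\|h_0\|_p^p\prod_{i=1}^k(C\delta2^{-i/2}).$$
Hence $\EE\,\one_{\mathcal S}\sum_{k\ge1}2^{kr}\|\tilde h_k\|_p\le C\delta^{1/p}\|h_0\|_p$. For small $\delta$ and large $n$, with probability at least $1/2$ the event $\mathcal S$ occurs and
\be\label{small}
\sum_{k\ge1}2^{kr}\|\tilde h_k\|_p\le\tfrac12\|h_0\|_p.
\ee
Fix an even integer $\bar r>r$. Differentiation gives $\|h_k\|_{\bar r,p}\le C2^{(n+k)\bar r}\|\tilde h_k\|_p$, and clearly $\|h_k\|_p\le\|\tilde h_k\|_p$. Applying \eqref{jb} to $S_{n+k}h_k$ and to $(S_l-S_{l-1})h_k$ for $l>n+k$, we get $\|h_k\|_{r,p}\le C2^{(n+k)r}\|\tilde h_k\|_p$. Thus \eqref{small} implies
$$\|f\|_{r,p}\le C2^{nr}\|\tilde h_0\|_p.$$
If $q<\infty$, then $\|\tilde h_0\|_p=2^{-n/p}$, and \eqref{small} gives $\|f\one_{I_s}\|_p\ge\frac12\|h_0\|_p\ge c2^{-n/p}$. By H\"older's inequality $\|f\|_q\ge c2^{-n/q}$. If $q=\infty$, then $\|f\|_\infty\ge1$, and $\|\tilde h_0\|_p\le C2^{-n/p}L^{-1/p'}$ by \eqref{star}. In both cases $f/\|f\|_{r,p}$ gives the stated bound.
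\end{proof}

\section{Sampling recovery}\label{rec}

We prove Theorem \ref{T2} and Corollary \ref{C1}. It suffices to consider large $m$. Since $R\le C$ for every $\xi$, the upper bounds with probability $1-m^{-A}$ imply those in expectation.

\medskip
{\bf Upper bounds.} Fix $1/p<\sigma<\min\{r,1\}$. Given $n$, write $L=n^{d-1}$, and let
$$\Gamma_q:=2^{n(1/p-1/q)}\quad(p\le q<\infty),\qquad\Gamma_\infty:=2^{n/p}L^{1/p'}.$$
Let $f$ vanish on $\xi$, let $\|f\|_{r,p}\le2^{nr}$, and keep the notation of Section \ref{pf}. By \eqref{jb}, and by \eqref{nik} applied to $(S_l-S_{l-1})f$,
\be\label{tail}
\Delta\le C,\qquad\|f-g\|_q\le C\Gamma_q\quad(p\le q\le\infty).
\ee

Choose first the largest $n$ with $m\ge\Lambda2^nL^{\max\{1,p-1\}}$, where $\Lambda$ is a large constant. By Theorem \ref{T1}, with probability at least $1-m^{-A}$ all such $f$ satisfy $\|f\|_p\le C$. This proves the upper bounds for $q=p$. Part (i) follows, because for $u=\min\{p,2\}$ we have $\bW^r_p\subset\bW^r_u$ and $\|\cdot\|_q\le\|\cdot\|_u$. For $2\le p<q\le\infty$, \eqref{nik} and \eqref{tail} give $\|f\|_q\le C\Gamma_q$, which proves (ii) and (iii).

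It remains to treat $p<2$ and $p<q\le\infty$. Now let $n$ be the largest integer with $m\ge\Lambda2^nn^\nu$. We have to show that $\|g\|_q\le C\Gamma_q$. Here $m$ may be much smaller than $\dim\Tr(Q_n)$, and we can use Theorem \ref{CB} only on small sets. Choose
$$1/\sigma<u_0<p<u_1<\min\{2,q\},\qquad(d-1)(p/u_0-1)\le1/4,$$
and put
$$\beta:=\frac1{\ln n},\qquad\frac1v:=\frac1p-\beta,\qquad s_0:=2^{-n}L^{r/\beta},\qquad B:=\Lambda L^p.$$
For large $n$ we have $p<v<(p+u_1)/2$ and $s_0<1$. Also $L^\beta=e^{d-1}$. Take $\ga,b$ so that Theorem \ref{thin} holds with $\va=1/2$ for both $u_0$ and $u_1$, and let $N=n+b$. The constants $C$ below do not depend on $\Lambda$, and $n$ is large in terms of $\Lambda$.

{\it Step 1.} We check \eqref{hyp} with $\Theta_i=CLB^{-1/u_i}$. The first term has this bound by \eqref{F}, since $m\ge\Lambda2^nL^{p-1}$.

For the second term, note that the Dirichlet kernel of $\rho(s)$ is bounded by $C\prod_i\min\{2^{s_i},|x_i|^{-1}\}$. Hence, uniformly in $a\in[1/2,1/p]$,
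$$|D_l(x)|\le C2^{al}\prod_i\sum_{j\ge0}2^{-aj}\min\{2^j,|x_i|^{-1}\}\le C2^{al}\prod_i|x_i|^{a-1}.$$
Take $a=(1+\beta^2)/2$. As $a\le1/p<\sigma$, we get $F(x)^2\le C2^{n(1+\beta^2)}\prod_i|x_i|^{\beta^2-1}$. Apply the Hardy--Littlewood--Sobolev inequality in each variable. Its constant is $O(\beta^{-2})$, because $u_i'/2>1$ is fixed; see \cite[Theorem 4.3]{LL}. We obtain
$$\|F^2*\one_\Og\|_{u_i'/2}\le C\beta^{-2d}2^n(2^n|\Og|)^{\beta^2}|\Og|^{2/u_i'}.$$
If $|\Og|\le s_0$, then $(2^n|\Og|)^{\beta^2}\le L^{r\beta}\le C$. Since $m\ge2^nn$, the second term in \eqref{hyp} is at most
$$Cn^{-1/2}(\ln n)^d\le\Lambda^{-1}n^{-1/4}\le LB^{-1/u_i}.$$

{\it Step 2.} By Theorem \ref{CB}, with probability at least $1-m^{-A-1}$, all our functions $f$ satisfy
$$w_f^*(s)\le CL\,\cK(g+\psi)(Bs),\qquad0<s\le s_0.$$
By \eqref{K} and \eqref{rep}, $\cK(g+\psi)(t)\le t^{-1/v}[g]_v+Ct^{-1/p}$. Moreover, $LB^{-1/v}\le C\Lambda^{-1/2}$ and $LB^{-1/p}\le1$. Therefore
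\be\label{weak}
s^{1/v}w_f^*(s)\le C\Lambda^{-1/2}[g]_v+C2^{n\beta}
\ee
for $2^{-N}\le s\le s_0$. The same holds for $s<2^{-N}$, where $w_f^*$ is constant.

For $s>s_0$ we use part (i) with $q=p$. With probability at least $1-m^{-A-1}$ it gives $\|f\|_p\le CL^r$. So, by \eqref{w},
$$s^{1/v}w_f^*(s)\le s_0^{-\beta}\|w_f\|_p\le C2^{n\beta}.$$
Thus \eqref{weak} holds for all $s$.

{\it Step 3.} The functional $[\cdot]_v$ is a lattice norm, and in this norm the operator $\one_ES_n$ has norm at most $1/2$. By \eqref{tail} and H\"older's inequality between the exponents $p$ and $u_1$, we have $\|f-g\|_v\le C2^{n\beta}$. Hence \eqref{pt}, \eqref{K} and \eqref{weak} give
$$[g]_v\le2[w_f]_v+2[f-g]_v\le C\Lambda^{-1/2}[g]_v+C2^{n\beta}.$$
For large $\Lambda$ this yields $[g]_v\le C2^{n\beta}$. Finally, if $g=\vi_0+\vi_1$, then $g=S_n\vi_0+S_n\vi_1$. So \eqref{nik} gives
$$\|g\|_q\le C2^{-n/q}\cK g(2^{-n})\le C\Gamma_q\quad(q<\infty),\qquad\|g\|_\infty\le CL\,\cK g(L2^{-n})\le C\Gamma_\infty.$$

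\medskip
{\bf Lower bounds.} For every set $\xi$ of $m$ points, $R(\xi,\bW^r_p,L_q)$ is at least the Gelfand width of order $m$. For $1<q<\infty$ this width equals, by duality, the Kolmogorov width $d_m(\bW^r_{q'},L_{p'})$. It is known (see \cite[Chapter 4]{DTU}) that
\be\label{kol}
d_m(\bW^r_u,L_t)\asymp\big(m^{-1}(\log m)^{d-1}\big)^{r-(1/u-1/t)_+}
\ee
if $r>(1/u-1/t)_+$ and either $1<t\le u<\infty$ or $1<u<t\le2$. This proves the lower bound in (i), for all point sets.

Theorem \ref{low}, with the smallest admissible $n$, proves the lower bound in (iii). It also proves the one in (ii) with $(d-1)(p-1)$ in place of $\nu$. Next, with probability tending to one the first coordinates of $\xi$ leave a gap of length $\ell=(\ln m)/(2m)$. A bump in the variable $x_1$ fitted to this gap shows that $R\ge c\ell^{r-1/p+1/q}$. This completes the proof of Theorem \ref{T2}. \qed

\begin{proof}[Proof of Corollary \ref{C1}]
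We have $\inf_\xi R\le\varrho^o_m\le2\EE R$. In case (i), and for $p=2<q<\infty$, the lower bound from \eqref{kol} matches Theorem \ref{T2}. For $p=2$ and $q=\infty$, let $\{e_k\}$ be an orthonormal basis, in the norm $\|\cdot\|_{r,2}$, of the functions vanishing on $\xi$. They form a subspace of codimension at most $m$. Hence
$$R^2=\sup_x\sum_k|e_k(x)|^2\ge\sum_k\|e_k\|_2^2\ge\sum_{k\ge m}d_k(\bW^r_2,L_2)^2\ge cm^{1-2r}(\log m)^{2(d-1)r},$$
which matches (iii).
\end{proof}

\section{Proofs of the conditional theorems}\label{last}

We localize the small-ball method \cite{KM} to sets that are unions of few boxes. Let $\cU$ be the family of nonempty sets $\Og$ that are unions of at most $2^{N+1}|\Og|$ boxes from $\cR_N$. For $a>0$ and $m\ge C(a,d)N2^N$,
\be\label{union}
\sum_{\Og\in\cU}e^{-am|\Og|}\le\sum_{t\ge1}\big(2^{dN}e^{-am2^{-N-1}}\big)^t\le e^{-am2^{-N-2}}.
\ee
The following lemma uses the selection procedure of C\'ordoba and Fefferman \cite{CF}.

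\begin{Lemma}\label{sel}
For a bounded function $f$ there are sets $\Og(\tau)\in\cU\cup\{\emptyset\}$, $\tau>0$, which increase as $\tau$ decreases, such that $|\{w_f>\tau\}|\le C|\Og(\tau)|$ and $\Og=\Og(\tau)$ satisfies
\be\label{dense}
|\{x\in\Og:|f(x)|>\tau\}|\ge\tfrac\ga2|\Og|.
\ee
Moreover, if $2^{-N}\le s\le|\{w_f>\tau\}|$, then \eqref{dense} holds for some $\Og\in\cU$ with $cs\le|\Og|\le s$.
\end{Lemma}

\begin{proof}
Go through $\cR_N$ in the order of decreasing $t_I(f)$. Select a box if at most the fraction $\ga/2$ of it is covered by the boxes selected earlier. Let $\Og(\tau)$ be the union of the selected boxes with $t_I(f)>\tau$.

The new part of such a box has measure at least $|I|/2$, and $|f|>\tau$ on a subset of it of measure at least $\ga|I|/2$. So the union of any initial segment of these boxes belongs to $\cU$ and satisfies \eqref{dense}. Also $\{w_f>\tau\}\subset\{M\one_{\Og(\tau)}>\ga/2\}$, which gives the bound on the measure. For the last assertion take the longest initial segment whose union has measure at most $s$. This union is either $\Og(\tau)$ or has measure at least $s/2$.
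\end{proof}

\begin{proof}[Proof of Theorem \ref{CA}]
We combine the double sample argument of Vapnik and Chervonenkis with covering by a perceptron-type algorithm, as in \cite{Z}. For related encodings see \cite{BIK,BIK2}. A single run of the algorithm serves all levels of $f$, and the corrections at a given level are made only inside the corresponding set $\Og(\tau)$. For this reason no logarithm is lost.

Assume that $F\ne0$, and put $\theta:=16^{1-p}\|F\|_{p'}^{-p}$. For $u\in L_{p'}$ let $G[u]:=F*(|u|^{p'-1}\operatorname{sign}u)$. Let $\eta=\{\eta^j\}_{j=1}^m$ be an independent copy of $\xi$, and let $Z:=\xi\cup\eta$. Almost surely these $2m$ points are distinct. For $\Og\in\cU$ and an integer vector $a=(a_z)_{z\in Z\cap\Og}$ define
$$u_a:=\sum_za_zF(z-\cdot),\qquad A(\Og,a):=\{z\in Z\cap\Og:\ |G[\theta u_a](z)|>3/4\}.$$

{\it Step 1: the good event.} Let $\va\in(0,1)$ be small. Let $\mathcal E$ be the event that, for all $\Og\in\cU$ and all $a$ with $\|a\|_1\le\va m|\Og|$,
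\be\label{bal}
\#(\eta\cap A(\Og,a))-\#(\xi\cap A(\Og,a))\le\tfrac\ga8m|\Og|.
\ee
Fix $\Og$. By Chernoff's inequality, $\#(Z\cap\Og)\le4m|\Og|$ except with probability $e^{-2m|\Og|/3}$. Condition on unordered pairs $\{\xi^j,\eta^j\}$ for which this bound holds. The vectors $a$ and the sets $A(\Og,a)$ are then determined. With $k=\lfloor\va m|\Og|\rfloor$, their number is at most
$$\binom{2\#(Z\cap\Og)+k}{k}\le(9e/\va)^{\va m|\Og|}.$$
For each $a$, the left side of \eqref{bal} is a sum of at most $4m|\Og|$ independent random signs. By Hoeffding's inequality, \eqref{bal} fails with probability at most $e^{-\ga^2m|\Og|/512}$. So, for a small $\va=\va(\ga)$, \eqref{union} gives $\PP(\mathcal E^c)\le\frac12\exp(-cm2^{-N})$.

By Markov's inequality, $\PP(\mathcal E\mid\xi)>1/2$ with probability at least $1-\exp(-cm2^{-N})$. Fix such a sample $\xi$, and then fix an arbitrary $f=F*\vi$.

For $i\in\Z$ let $\tau_i:=2^{-i/(p-1)}$ and $\Og_i:=\Og(\tau_i)$. These sets are empty for all sufficiently negative $i$. Consider the conditions
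\be\label{ghost}
\#\{j:\ \eta^j\in\Og_i,\ |f(\eta^j)|>\tau_i\}\ge\tfrac\ga4m|\Og_i|,\qquad i\in\Z.
\ee
It suffices to check them at the first occurrence of each nonempty set $\Og_i$. By \eqref{dense}, Chernoff's inequality and \eqref{union}, they fail with probability at most $\sum_{\Og\in\cU}e^{-\ga m|\Og|/16}<1/2$. Hence we can fix $\eta$ so that both $\mathcal E$ and \eqref{ghost} hold.

{\it Step 2: the encoding.} Put
$$\Psi(u):=\int\vi u-\frac1{p'}\int|u|^{p'},\qquad\text{so that}\quad\Psi(u)\le\|\vi\|_p^p.$$
Since $1<p'\le2$, for real $x,y$ we have
$$\tfrac1{p'}|x+y|^{p'}\le\tfrac1{p'}|x|^{p'}+|x|^{p'-1}(\operatorname{sign}x)y+2|y|^{p'}.$$
With $h_i:=\theta2^{-i}=\theta\tau_i^{p-1}$, our choice of $\theta$ therefore gives
$$\Psi(u\pm h_iF(z-\cdot))\ge\Psi(u)\pm h_i\big(f(z)-G[u](z)\big)-h_i\tau_i/8.$$
Start with $u=0$ and treat the levels $i$ in increasing order. At level $i$, as long as some $z\in Z\cap\Og_i$ satisfies $|f(z)-G[u](z)|>\tau_i/4$, add $\pm h_iF(z-\cdot)$ to $u$, with the sign of $f(z)-G[u](z)$. Each such correction increases $\Psi$ by at least $\theta\tau_i^p/8$. So the numbers $T_i$ of corrections satisfy $\sum_iT_i\tau_i^p\le8\theta^{-1}\|\vi\|_p^p$.

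The sets $\Og_i$ are nested. Hence after level $i$ we have $u=h_iu_a$, where $a$ is an integer vector on $Z\cap\Og_i$ and $\|a\|_1\le k_i:=\sum_{l\le i}2^{i-l}T_l$. Since $\tau_i^p=2^{-ip'}$ and $p'>1$,
\be\label{k}
\sum_ik_i\tau_i^p\le C\sum_lT_l\tau_l^p\le C\|F\|_{p'}^p\|\vi\|_p^p.
\ee
By homogeneity $G[u]=\tau_iG[\theta u_a]$. The stopping rule now implies that
\be\label{sand}
\{z\in Z\cap\Og_i:|f(z)|>\tau_i\}\subset A(\Og_i,a)\subset\{|f|>\tau_i/2\}.
\ee

{\it Step 3: summation over the levels.} If $\Og_i\neq\emptyset$ and $k_i\le\va m|\Og_i|$, then \eqref{bal}, \eqref{ghost} and \eqref{sand} show that $|f|>\tau_i/2$ at no fewer than $\ga m|\Og_i|/8$ points of $\xi$. So for every $i$,
$$m|\Og_i|\le\va^{-1}k_i+8\ga^{-1}\#\{j:|f(\xi^j)|>\tau_i/2\}.$$
Multiply by $\tau_i^p/m$ and sum over $i$. By Lemma \ref{sel} and \eqref{k},
\[
\|w_f\|_p^p\le C\sum_i\tau_i^p|\Og_i|\le Cm^{-1}\|F\|_{p'}^p\|\vi\|_p^p+C\|f\|_{L_p(\xi)}^p.\qedhere
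\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{CB}]
The probabilistic inequalities used here can be found in \cite{BLM}. Fix $\Og\in\cU$ with $|\Og|\le s_0$. Let $\epsilon_j$ be independent random signs, and put
$$\zeta:=\frac1m\sum_j\epsilon_j\one_\Og(\xi^j)F(\xi^j-\cdot).$$
For $t=u_i'\ge2$, Rosenthal's inequality gives
$$\EE|\zeta(y)|^t\le C\big(m^{-1}(F^2*\one_\Og)(y)\big)^{t/2}+Cm^{1-t}(|F|^t*\one_\Og)(y).$$
Integrating in $y$ and using \eqref{hyp}, we get
\be\label{ros}
\EE\|\zeta\|_{u_i'}\le C\Theta_i|\Og|^{1/u_i'},\qquad i=0,1.
\ee
Let $\mathcal B_\Og$ be the set of functions $F*(\vi_0+\vi_1)$ with $\Theta_i\|\vi_i\|_{u_i}\le\va|\Og|^{1/u_i}$ for $i=0,1$. Let $\chi(t):=\min\{1,(2|t|-1)_+\}$ and
$$Y_\Og:=\sup_{h\in\mathcal B_\Og}\Big|\frac1m\sum_j\one_\Og(\xi^j)\chi(h(\xi^j))-\int_\Og\chi(h)\Big|.$$
The function $\chi$ is Lipschitz and vanishes at zero. Symmetrization, the contraction principle and \eqref{ros} give
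$$\EE Y_\Og\le C\sum_i\va\Theta_i^{-1}|\Og|^{1/u_i}\EE\|\zeta\|_{u_i'}\le C\va|\Og|.$$
The functions $\one_\Og\chi(h)$ take values in $[0,1]$ and have second moments at most $|\Og|$. By Talagrand's inequality for empirical processes,
$$\PP\big(Y_\Og>2\EE Y_\Og+C\sqrt{t|\Og|/m}+Ct/m\big)\le e^{-t},\qquad t>0.$$
Take $t=c_0m|\Og|$, with $c_0$ and $\va$ small. By \eqref{union}, with the required probability $Y_\Og\le\ga|\Og|/4$ for all such $\Og$.

Assume that this event occurs. Let $2^{-N}\le s\le s_0$ and $0<\tau<w_f^*(s)$. Lemma \ref{sel} provides $\Og\in\cU$ that satisfies \eqref{dense} and $cs\le|\Og|\le s$. If $f/\tau\notin\mathcal B_\Og$, then $\tau\le C\sum_i\Theta_is^{-1/u_i}\|\vi_i\|_{u_i}$. If $f/\tau\in\mathcal B_\Og$, then
$$\frac1m\#\{j:|f(\xi^j)|>\tau/2\}\ge\int_\Og\chi(f/\tau)-Y_\Og\ge\frac\ga4|\Og|,$$
and so $\tau\le2f_\xi^*(c\ga s/4)$. Letting $\tau$ increase to $w_f^*(s)$ proves the theorem for $s\ge2^{-N}$. For smaller $s$ the left side of the asserted inequality is unchanged, and the right side can only increase.
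\end{proof}

\end{document}
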